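\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,latexsym}

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\J{\mathcal{J}}
\def\s{{\bf s}}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\def\Proof{\noindent{\sl Proof.}\ }
\def\qed{{\hfill $\Box$ \medbreak}}

\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{rem}[defi]{Remark}

\begin{document}

\title[Nilpotency bounds for solvable Poisson algebras]{Nilpotency bounds for solvable Poisson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a solvable Poisson algebra of derived length $n\geq 3$ over a field of characteristic $p\geq 0$, and let $\J$ be the Poisson ideal generated by the elements $\{\{\{x_1,x_2\},\{x_3,x_4\}\},x_5\}$. Siciliano and Usefi showed that $\J$ is associative nilpotent, with a bound of order $15^n$ for the index. We prove that the optimal bound has order $2^n$ in every characteristic. The index is at most $3\cdot 2^{n-2}-1$ if $p\neq 2,3$, at most $2^n-2$ if $p=2$, and at most $3\cdot 2^{n-1}-3$ if $p=3$. Over any field there are examples in which it is at least $2\lfloor 2^{n-1}/3\rfloor$.
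\end{abstract}

\maketitle

\section{Introduction}

A Poisson algebra has two multiplications, and an identity imposed on one of them often restricts the other. Here a Poisson algebra is a unital commutative associative algebra $P$ that is also a Lie algebra under a bracket $\{,\}$ with
\begin{align*}
\{ab,c\}=a\{b,c\}+b\{a,c\}, \quad a,b,c\in P.
\end{align*}
Polynomial identities of these algebras were studied by Farkas \cite{F} and by Mishchenko, Petrogradsky and Regev \cite{MPR}. Lie nilpotence and solvability of symmetric and truncated symmetric Poisson algebras were treated by Monteiro Alves and Petrogradsky \cite{MP}.

This paper concerns the effect of solvability of the bracket on the associative product. The question comes from ring theory. By work of Zalesskii and Smirnov \cite{ZS} and of Sharma and Srivastava \cite{SS}, the elements $[[[x_1,x_2],[x_3,x_4]],x_5]$ of a Lie solvable associative algebra generate a nilpotent ideal. For derived length $n\geq 3$, and with $3$ invertible, the bound for the index in \cite{SS} is $\frac29(19\cdot 10^{n-3}-1)$. Siciliano and Usefi \cite[Theorem 3.3]{SU} obtained the Poisson analogue. Let $\J$ denote the Poisson ideal of $P$ generated by the elements $\{\{\{x_1,x_2\},\{x_3,x_4\}\},x_5\}$. Their proof shows that, if $P$ is solvable of derived length $n\geq 2$, then $\J$ is nilpotent of index at most $\frac12(5\cdot 15^{n-2}-3)$. Fern\'andez Ouaridi, Siciliano and Towers \cite[\S 4.2]{FST} have since shown that the bracket with $x_5$ cannot be omitted, but we know of no improvement of the bound. Estimates of order $2^n$ are available in two related settings: the ideal generated by all brackets has index at most $2^n-1$ in a Poisson algebra of strong derived length $n$ \cite[Proposition 3.1]{SU}, and in a transposed Poisson algebra of derived length $n$ in characteristic not $2$ \cite[Theorem 1.2]{M}. Both arguments use a series consisting of associative ideals, which the derived series of a Poisson algebra need not be.

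Our aim is to find the true order of growth of the index of $\J$. Let $p\geq 0$ be the characteristic of the ground field and, for $n\geq 2$, put
\begin{equation}\label{sn}
s_n=\begin{cases}
3\cdot 2^{n-2}-2 & \text{if } p\neq 2,3,\\
2^n-3 & \text{if } p=2,\\
3\cdot 2^{n-1}-4 & \text{if } p=3.
\end{cases}
\end{equation}
In Theorem \ref{upper} we show that in any Poisson algebra, solvable or not, the $n$th term of the derived series contains $\{\J^{s_n},P\}$. Hence $\J^{s_n+1}=0$ when $P$ has derived length $n$.

Our second main result shows that this is optimal up to a constant factor. In Theorem \ref{lower} we construct, over any field, a finite-dimensional Poisson algebra of derived length $n$ in which $\J$ has index at least $2\lfloor 2^{n-1}/3\rfloor$. For example, for $n=5$ and $p=0$ the largest possible index lies between $10$ and $23$, whereas the earlier bound was $8436$. We do not determine the exact value. For $p\neq 2,3$, the coefficient of $2^n$ is left between $1/3$ and $3/4$.

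The idea of looking inside a Lie ideal for a subspace $\{I,P\}$, with $I$ an ideal, goes back to Herstein's work on rings \cite{H}; see \cite{AA} for arguments of that kind in Poisson algebras. To control the size of $I$, we study the linear forms that vanish on a term of the derived series, viewing them as elements of a Poisson module. The examples use the standard device of Grassmann envelopes (cf. \cite{K}). Our proofs do not depend on the results of \cite{SU}.

\section{Definitions and notation}

Throughout, $P$ is a Poisson algebra over a field $\F$ of characteristic $p\geq 0$. We abbreviate $\{\{a,b\},c\}$ to $\{a,b,c\}$, and similarly for longer brackets. Products and brackets of subspaces are linear spans, and powers are associative powers. An \emph{ideal} is an ideal for the associative product, and a \emph{Poisson ideal} is an ideal that is also a Lie ideal. We put $\delta_0(P)=P$ and $\delta_{n+1}(P)=\{\delta_n(P),\delta_n(P)\}$. We call $P$ \emph{solvable of derived length} $n$ if $n$ is the least integer with $\delta_n(P)=0$. Since $\{\delta_2(P),P\}$ is a Lie ideal, we have
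$$
\J=\{\delta_2(P),P\}P,
$$
and all powers of $\J$ are Poisson ideals. The \emph{index} of $\J$ is the least $r$ with $\J^r=0$.

A \emph{Poisson module} is a module $M$ over the commutative algebra $P$, with a bilinear map $\{,\}:M\times P\to M$ such that, for $m\in M$ and $a,b\in P$,
\begin{align*}
\{m,\{a,b\}\}&=\{m,a,b\}-\{m,b,a\},\\
\{m,ab\}&=a\{m,b\}+b\{m,a\},\\
\{am,b\}&=a\{m,b\}+\{a,b\}m.
\end{align*}
We write $ma=am$ and use the shorthand
$$
m_a=\{m,a\},\qquad m_{a,b}=\{m,a,b\},\qquad m_{a,b,c}=\{m,a,b,c\}.
$$
A \emph{Lie submodule} of $M$ is a subspace $N$ with $\{N,P\}\subseteq N$. If $I$ is a Poisson ideal, then the set $\ann(I)$ of all $m\in M$ with $Im=0$ is stable under both operations, so $M/\ann(I)$ is a Poisson module.

The dual space $P^*$ is a Poisson module under
$$
(a\lambda)(x)=\lambda(ax),\qquad \{\lambda,a\}(x)=\lambda(\{a,x\}).
$$
The second axiom holds because $\{ab,x\}=\{a,bx\}+\{b,ax\}$, and the other two are immediate. Note that $\{\lambda,a,b\}(x)=\lambda(\{a,\{b,x\}\})$. If $U$ is a Lie ideal of $P$, then the space $U^\perp$ of forms vanishing on $U$ is a Lie submodule of $P^*$. As $(i\{\lambda,a\})(1)=\lambda(\{a,i\})$, for every ideal $I$ we have
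\begin{equation}\label{dual}
I\{U^\perp,P\}=0\quad\Longrightarrow\quad \{I,P\}\subseteq U.
\end{equation}

For an $\F$-linear map $D$ between $P$-modules and $a\in P$, put $(\Delta_aD)(x)=D(ax)-aD(x)$. As usual, $D$ is a \emph{differential operator of order at most} $r$ if $\Delta_{a_0}\cdots\Delta_{a_r}D=0$ for all $a_0,\ldots,a_r\in P$. The order of a composite is at most the sum of the orders. Fixing one argument of a bracket gives an operator of order at most $1$ in the other. For $D:P\to M$ we call $D(xy)-xD(y)-yD(x)$ the \emph{defect} of $D$ at $(x,y)$. Thus $D$ is a derivation exactly when its defect is always zero.

Finally, $\sum_{x\leftrightarrow y}f(x,y)$ stands for $f(x,y)+f(y,x)$, and $\sum_{\rm cyc}$ is the sum over the cyclic permutations of $a,b,c$. We will use the familiar fact that, for $p\neq 2$, a function of three variables is zero if it is symmetric in one pair of them and skew-symmetric in another pair.

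\section{The derived series and the powers of $\J$}

We begin with an elementary property of differential operators.

\begin{lem}\label{power}
Let $I$ be an ideal of $P$, let $M$ be a $P$-module, and let $D:P\to M$ be a differential operator of order at most $r$. If $D(I^k)=0$, then $I^{k+r}D(P)=0$.
\end{lem}
\Proof Put $(R_aD)(x)=D(ax)$, so that $aD=(R_a-\Delta_a)D$. The operators $R_a$ and $\Delta_b$ all commute with one another. For $a_1,\ldots,a_{k+r}\in I$, expand
$$
a_1\cdots a_{k+r}D=(R_{a_1}-\Delta_{a_1})\cdots(R_{a_{k+r}}-\Delta_{a_{k+r}})D.
$$
Every term has at least $k$ factors $R_{a_i}$ or at least $r+1$ factors $\Delta_{a_i}$, and so is zero. \qed

In the next four lemmas, $N$ is a Lie submodule of a Poisson module $M$. For $m\in N$ and $a,b,c,x,y\in P$ we put
$$
\Phi_m(a,b,c)=\{m,\{a,b\},c\},\qquad \Xi_m(a,b,c,x,y)=\Phi_m(a,b,c)\{x,y\}.
$$
We call $N$ \emph{admissible} if $a\mapsto\Phi_m(a,b,c)$ is a derivation for all $m\in N$ and $b,c\in P$. This is certainly the case when $\{N,\delta_1(P),P\}=0$. We also define bilinear maps $\langle m,a\rangle$ and $m\circ a$ from $P\times P$ to $M$ by
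$$
\langle m,a\rangle(x,y)=m_x\{a,y\},\qquad (m\circ a)(x,y)=m_x\{a,y\}+m_y\{a,x\}.
$$

\begin{lem}\label{identities}
Let $N$ be admissible, $m\in N$ and $a,b,c,x,y\in P$. Then
\begin{gather}
\sum_{x\leftrightarrow y}\big(m_x\{y,a,b\}+m_{x,b}\{y,a\}+m_{x,a}\{y,b\}-m_{a,x}\{y,b\}\big)=0,\label{R}\\
m\circ\{a,b\}=m_a\circ b-m_b\circ a.\label{S}
\end{gather}
Moreover, if we put
\begin{align*}
L&=\langle m,\{a,b,c\}\rangle-\langle m_a,\{b,c\}\rangle+\langle m_b,\{a,c\}\rangle,\\
L'&=\langle m_c,\{a,b\}\rangle-\langle m_{a,c},b\rangle+\langle m_{b,c},a\rangle,\\
G_z&=m_{\{z,a\}}\circ b-m_{\{z,b\}}\circ a\qquad (z\in P),
\end{align*}
then
\begin{gather}
(L-L')(x,y)=\Xi_m(c,a,b,x,y)-\Xi_m(c,b,a,x,y)-G_x(c,y),\label{K}\\
2G_c(x,y)=G_x(c,y)+G_y(c,x).\label{G}
\end{gather}
\end{lem}
\Proof By the Leibniz rules, the defect of $\Phi_m(\,\cdot\,,a,b)$ at $(x,y)$ is
$$
\sum_{x\leftrightarrow y}\big(m_x\{y,a,b\}+m_{x,b}\{y,a\}+m_{\{x,a\}}\{y,b\}\big),
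$$
which gives \eqref{R}. Interchanging $a$ and $b$ in \eqref{R} and subtracting, we get \eqref{S}.

In the sums below, $(v,l)$ runs over the three pairs
$$
(m,\{a,b\}),\qquad(-m_a,b),\qquad(m_b,a)
$$
in $N\times P$. Thus $L=\sum\langle v,\{l,c\}\rangle$ and $L'=\sum\langle v_c,l\rangle$. We have $\sum v_l=0$ and
$$
\sum v_{c,l}=m_{c,a,b}-m_{c,b,a}-m_{a,c,b}+m_{b,c,a}=\Phi_m(c,a,b)-\Phi_m(c,b,a).
$$
Also, \eqref{S} applied to $m_z$ gives
$$
\sum v_z\circ l=(m_{z,a}-m_{a,z})\circ b-(m_{z,b}-m_{b,z})\circ a=G_z.
$$
Now write \eqref{R} with $(v,x,l,c,y)$ in place of $(m,x,y,a,b)$:
\begin{align*}
&v_x\{l,c,y\}+(v_x\circ l)(c,y)-v_{c,x}\{l,y\}\\
&\qquad+v_l\{x,c,y\}+v_{l,y}\{x,c\}+v_{l,c}\{x,y\}-v_{c,l}\{x,y\}=0.
\end{align*}
On summing over the three pairs, the first line becomes $L(x,y)+G_x(c,y)-L'(x,y)$, and the first three terms of the second line disappear. This proves \eqref{K}.

Finally, we symmetrize \eqref{K} in $x$ and $y$. The symmetrization of $L'$ is $\sum v_c\circ l=G_c$. By \eqref{S}, that of $L$ is
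$$
\sum v\circ\{l,c\}=\sum(v_l\circ c-v_c\circ l)=-G_c.
$$
Since $\Xi_m$ is skew-symmetric in its last two arguments, \eqref{G} follows. \qed

For later use, we write out
\begin{equation}\label{GXi}
G_c(x,y)=\sum_{x\leftrightarrow y}\big(\Xi_m(c,a,x,b,y)-\Xi_m(c,b,x,a,y)\big).
\end{equation}
In particular, the right-hand side of \eqref{K} is a linear combination of values of $\Xi_m$ at permutations of $(a,b,c,x,y)$.

\begin{lem}\label{Xi}
Suppose that $p\neq 2,3$ and that $N$ is admissible. Let $m\in N$. Then $\Xi_m$ vanishes whenever one of its arguments lies in $\delta_1(P)$, and $\Xi_{m_b}=0$ for every $b\in P$.
\end{lem}
\Proof We argue in five steps.

{\bf Step 1}: \emph{Let $f$ be an $M$-valued function on the two-element subsets of a set with at least five elements. If $f(ij)+f(jk)+f(ki)=0$ for all distinct $i,j,k$, then $f=0$.} Add the relations for the triples $ijk$ and $ijl$, and subtract those for $ikl$ and $jkl$. This gives $2f(ij)=2f(kl)$, so $f$ takes equal values on disjoint pairs. The three pairs in a triple are all disjoint from some other pair. Hence $3f=0$.

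{\bf Step 2}: \emph{$\Xi_m$ is skew-symmetric in its first, second, fourth and fifth arguments.} Put
$$
A(x,y;a,b,c)=\Xi_m(x,b,c,y,a)+\Xi_m(y,b,c,x,a).
$$
As $N$ is admissible, this is the defect at $(x,y)$ of each of the two maps $z\mapsto\{\Phi_m(z,b,c),a\}$ and $z\mapsto\Phi_m(\{z,a\},b,c)$. The first module axiom gives
\begin{align}
\Phi_m(z,b,\{c,a\})&=\{\Phi_m(z,b,c),a\}-\{\Phi_m(z,b,a),c\},\label{one}\\
\Phi_m(\{z,a\},b,c)&=\{\Phi_m(z,a,b),c\}-\Phi_{m_b}(z,a,c).\label{two}
\end{align}
Taking defects with respect to $z$, we obtain
$$
A(x,y;a,b,c)=A(x,y;c,b,a),\qquad A(x,y;a,b,c)=A(x,y;c,a,b).
$$
Thus $A$ is symmetric in $a,b,c$, as well as in $x,y$. By its definition, its sum over the cyclic permutations of $x,y,a$ is zero. Given $z_1,\ldots,z_5\in P$, we may therefore apply Step 1 to $f(ij)=A(z_i,z_j;\ldots)$, where the dots stand for the other three elements. Hence $A=0$, that is, $\Xi_m$ is skew-symmetric in its first and fourth arguments. It is plainly skew-symmetric in the first two and in the last two, and the claim follows.

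{\bf Step 3}: \emph{$\Xi_m$ is skew-symmetric in all five arguments.} By \eqref{G},
$$
3G_c(x,y)=G_c(x,y)+G_x(c,y)+G_y(c,x).
$$
By \eqref{GXi}, the right-hand side is the sum of $\Xi_m(c,a,x,b,y)-\Xi_m(c,b,x,a,y)$ over all permutations of $c,x,y$. This sum is zero by Step 2. So $G_c(x,y)=0$, and \eqref{GXi} and Step 2 give
$$
2\big(\Xi_m(c,a,x,b,y)+\Xi_m(c,a,y,b,x)\big)=0.
$$
This is skew-symmetry in the third and fifth arguments.

{\bf Step 4}: \emph{$\Xi_m$ vanishes if an argument lies in $\delta_1(P)$.} Let $z_1,\ldots,z_6\in P$ and let $\sigma$ be a permutation of $1,\ldots,6$. By Step 3, the element
$$
\sgn(\sigma)\,\Xi_m(z_{\sigma(1)},z_{\sigma(2)},z_{\sigma(3)},\{z_{\sigma(4)},z_{\sigma(5)}\},z_{\sigma(6)})
$$
depends only on the unordered pair $\sigma(4),\sigma(5)$. The Jacobi identity for $z_{\sigma(4)},z_{\sigma(5)},z_{\sigma(6)}$ says that this function of pairs satisfies the hypothesis of Step 1. So it is zero, and the claim follows from Step 3.

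{\bf Step 5}: $\Xi_{m_b}=0$. Multiplying \eqref{two} by $\{x,y\}$ and using Step 4, we get
$$
\Xi_{m_b}(z,a,c,x,y)=\{\Phi_m(z,a,b),c\}\{x,y\}.
$$
The right-hand side is symmetric in $b,c$, by \eqref{one} and Step 4. The left-hand side is skew-symmetric in $c,x$, by Step 3 applied to $m_b\in N$. Hence both are zero. \qed

The ideal $\J$ enters through the following lemma.

\begin{lem}\label{key}
We have $\J\{N,P\}=0$ in each of the following cases:
\begin{enumerate}
\item $p\neq 3$ and $\{N,\delta_1(P),P\}=0$;
\item $p\neq 2,3$ and $N$ is admissible.
\end{enumerate}
\end{lem}
\Proof In both cases $N$ is admissible and the conclusions of Lemma \ref{Xi} hold, trivially so in the first case. Let $m\in N$, and let $a,b,c\in P$ with at least one of them in $\delta_1(P)$. Then \eqref{K} gives $L=L'$. Putting $\kappa=\sum_{\rm cyc}\langle m_a,\{b,c\}\rangle$, we can write this as
\begin{equation}\label{kappa}
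\langle m,\{a,b,c\}\rangle=\kappa-\langle m_{a,c},b\rangle+\langle m_{b,c},a\rangle.
\end{equation}
Sum \eqref{kappa} over the cyclic permutations of $a,b,c$. By the Jacobi identity,
$$
0=3\kappa+\sum_{\rm cyc}\langle m_{\{c,a\}},b\rangle.
$$
Here $\langle m_{\{c,a\}},b\rangle(x,y)=\Xi_m(c,a,x,b,y)=0$, and likewise for the other two summands. As $p\neq3$, we get $\kappa=0$.

Now take $c=\{c_1,c_2\}$. Then $\langle m_{a,c},b\rangle(x,y)=\Xi_{m_a}(c_1,c_2,x,b,y)=0$, and similarly $\langle m_{b,c},a\rangle=0$. So \eqref{kappa} becomes
$$
m_x\{\{a,b\},\{c_1,c_2\},y\}=0
$$
for all $a,b,c_1,c_2,x,y\in P$, which is the assertion. \qed

In characteristic $3$ we use one more factor from $\J$.

\begin{lem}\label{three}
If $p=3$ and $\{N,\delta_1(P),P\}=0$, then $\J^2\{N,P\}=0$.
\end{lem}
\Proof Let $S$ be the symmetric algebra of the vector space $P/\delta_1(P)$, and let $\alpha:P\to S$ be the natural linear map. For $x\in P$, let $\theta(x)\in\Hom_\F(N,M)$ be the map $m\mapsto m_x$. Let $V$ be the $P$-submodule of $\Hom_\F(N,M)$ generated by all maps
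$$
m\mapsto\{m,a_1,\ldots,a_r,x\}\qquad(r\geq0).
$$
By hypothesis, such a map is symmetric in $a_1,\ldots,a_r$, and is zero if some $a_i$ lies in $\delta_1(P)$. Hence $V$ is a module over $Q=S\otimes P$, with $\alpha(a)$ acting by precomposition with $m\mapsto m_a$. The displayed map is $\alpha(a_1)\cdots\alpha(a_r)\theta(x)$.

Extend $\alpha$, $\theta$ and the bracket $S$-linearly to $Q$, and put $a*b=\alpha(a)b-\alpha(b)a$. Note that $\alpha(a*b)=\alpha(\{a,b\})=0$. By multilinearity, \eqref{R}, \eqref{S} and \eqref{K} give, for all $a,b,c,x,y\in Q$,
\begin{gather}
\begin{split}
\sum_{x\leftrightarrow y}\big(&\theta(x)\{y,a,b\}+\alpha(x)\theta(b)\{y,a\}\\[-2mm]
&+\alpha(x)\theta(a)\{y,b\}-\alpha(a)\theta(x)\{y,b\}\big)=0,
\end{split}\label{R3}\\
\sum_{x\leftrightarrow y}\theta(x)\{\{a,b\}-a*b,y\}=0,\label{S3}\\
\theta(x)\{\{a,b\}-a*b,c,y\}=\alpha(c)\theta(x)\{\{a,b\}-a*b,y\}.\label{K3}
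\end{gather}

For expressions that are $S$-multilinear in variables $a_1,a_2,\ldots$, let $\equiv$ denote equality up to $S$-multilinear terms containing a factor $\alpha(a_i)$. Using \eqref{S3}, then \eqref{R3}, and then \eqref{S3} again, we find
\begin{align*}
\theta(x)\{a_1,a_2,a_3\}&\equiv-\theta(a_3)\{a_1,a_2,x\}\\
&\equiv\theta(a_1)\{a_3,a_2,x\}\equiv-\theta(x)\{a_3,a_2,a_1\}.
\end{align*}
Fix $x,z\in Q$. It follows that
$$
f(a_1,\ldots,a_5)=\theta(x)\{a_1,a_2,a_3\}\{a_4,a_5,z\}
$$
is skew-symmetric in $a_1,a_2,a_3$ up to $\equiv$. By \eqref{S3}, up to $\equiv$ this expression changes sign when $x$ is interchanged with $a_3$ or with $z$. So it also changes sign when $a_3$ is interchanged with $z$, that is,
\begin{equation}\label{swap}
f(a_1,a_2,a_3,a_4,a_5)\equiv-f(a_4,a_5,a_3,a_1,a_2).
\end{equation}
Therefore, up to $\equiv$, the function $f$ is skew-symmetric in $a_3,a_4,a_5$ too, and hence in all five variables. The permutation in \eqref{swap} is even, so $2f\equiv0$ and $f\equiv 0$.

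Call a tensor in a tensor power of $Q$ over $S$ \emph{null} if applying $\alpha$ to any one of its factors gives zero. We have just shown that $f$ vanishes on null tensors. For $a,b,c\in P$, put
$$
\tau=\sum_{\rm cyc}\alpha(a)(b\otimes c-c\otimes b),\qquad k(a,b,c)=\sum_{\rm cyc}\alpha(a)\{b,c\}.
$$
Then $\tau$ is null, and the bracket maps it to $2k(a,b,c)$. Let $w,w'\in\delta_1(P)$ and set
$$
T(x,y)=\theta(x)\{k(a,b,c),y\}\{w,w',z\}.
$$
Evaluating \eqref{S3} on $\tau$ shows that $T$ is skew-symmetric. Evaluating $f$ on the null tensor $\tau\otimes(d*y)\otimes w\otimes w'$ shows that $\alpha(d)T(x,y)$ is symmetric in $d,y$. Consequently, for all $d\in P$,
\begin{equation}\label{alphaT}
\alpha(d)\,\theta(x)\{k(a,b,c),y\}\{w,w',z\}=0.
\end{equation}

On the other hand, two applications of \eqref{K3} give
$$
\theta(x)\{\{a,b\},\{c,d\},y\}=\theta(x)\{a*b,\{c,d\},y\}=\theta(x)\{a*b,c*d,y\},
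$$
and by direct expansion $\{a*b,c*d\}=\alpha(c)k(a,b,d)-\alpha(d)k(a,b,c)$. Together with \eqref{alphaT}, this yields
$$
\theta(x)\{\{a,b\},\{c,d\},y\}\{w,w',z\}=0,
$$
and the lemma follows. \qed

We are ready for the first main result. The integers $s_n$ were defined in \eqref{sn}.

\begin{thm}\label{upper}
Let $P$ be a Poisson algebra over a field of characteristic $p\geq0$, and let $n\geq2$. Then
$$
\{\J^{s_n},P\}\subseteq\delta_n(P).
$$
In particular, if $P$ is solvable of derived length $n$, then $\J$ is associative nilpotent of index at most
\begin{enumerate}
\item $3\cdot2^{n-2}-1$, if $p\neq2,3$;
\item $2^n-2$, if $p=2$;
\item $3\cdot2^{n-1}-3$, if $p=3$.
\end{enumerate}
\end{thm}
\Proof Let $\varepsilon$ be $2$, $3$ or $4$ according as $p\neq2,3$, $p=2$ or $p=3$. Then $s_{n+1}=2s_n+\varepsilon$. Moreover, $s_2=1$ if $p\neq3$, and $s_2=2$ if $p=3$.

{\bf Step 1}: $\{\J^{s_2},P\}\subseteq\delta_2(P)$. Let $N=\delta_2(P)^\perp$. For $\lambda\in N$, $w\in\delta_1(P)$ and $c,x\in P$ we have
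$$
\{\lambda,w,c\}(x)=\lambda(\{w,\{c,x\}\})=0.
$$
Thus $\{N,\delta_1(P),P\}=0$. Lemmas \ref{key}(1) and \ref{three} give $\J^{s_2}\{N,P\}=0$, and \eqref{dual} applies.

{\bf Step 2}: \emph{If $k\geq1$ and $U=\{\J^k,P\}$, then $\{\J^{2k+\varepsilon},P\}\subseteq\{U,U\}$.} Both $U$ and $\{U,U\}$ are Lie ideals. Let $N=\{U,U\}^\perp$, and fix $\lambda\in N$ and $b,c\in P$. For $i,j\in\J^k$ and $x\in P$ we have
$$
\big(j\,\Phi_\lambda(i,b,c)\big)(x)=\lambda(\{\{i,b\},\{c,jx\}\})=0.
$$
So the map $D:P\to P^*/\ann(\J^k)$ induced by $\Phi_\lambda(\,\cdot\,,b,c)$ vanishes on $\J^k$. It is a differential operator of order at most $3$, and $D(1)=0$.

For $x,y\in P$, the operators $\Delta_xD$ and $\Delta_x\Delta_yD$ also vanish on $\J^k$, and have order at most $2$ and $1$, respectively. Their values at $1$ are $D(x)$ and the defect of $D$ at $(x,y)$. By Lemma \ref{power}, the following relations hold in $P^*$:
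\begin{gather}
\J^{2k+2}\,\Phi_\lambda(x,b,c)=0,\label{full}\\
\J^{2k+1}\big(\Phi_\lambda(xy,b,c)-x\Phi_\lambda(y,b,c)-y\Phi_\lambda(x,b,c)\big)=0.\label{adm}
\end{gather}
By \eqref{adm}, the image of $N$ in $P^*/\ann(\J^{2k+1})$ is admissible. If $p\neq2,3$, we apply Lemma \ref{key}(2) to this image. By \eqref{full}, the image $\bar N$ of $N$ in $P^*/\ann(\J^{2k+2})$ satisfies $\{\bar N,\delta_1(P),P\}=0$. We apply Lemma \ref{key}(1) to $\bar N$ if $p=2$, and Lemma \ref{three} if $p=3$. In every case we obtain $\J^{2k+\varepsilon}\{N,P\}=0$, and the claim follows from \eqref{dual}.

{\bf Step 3}: \emph{Conclusion.} Steps 1 and 2 give $\{\J^{s_n},P\}\subseteq\delta_n(P)$ by induction on $n$. Suppose that $\delta_n(P)=0$. For $j\in\J^{s_n}$ and $x,y\in P$ we then have
$$
j\{x,y\}=\{jx,y\}-x\{j,y\}=0.
$$
As $\J\subseteq\{P,P\}P$, it follows that $\J^{s_n+1}=0$. \qed

\begin{rem}\label{lengththree}
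\emph{For derived length $3$ one can do better: $\J^3=0$ if $p\neq3$, and $\J^4=0$ if $p=3$. Indeed, let $u,v\in\delta_2(P)$ and $a,x\in P$. Since $\delta_2(P)$ is abelian and contains $\{\J^{s_2},P\}$, the operator $D(y)=\{v,\{y,a\}\}$ vanishes on $\J^{s_2}$. It has order at most $2$, so $\Delta_x\Delta_uD$ has order at most $0$. The value of the latter at $1$ is $\{v,x\}\{u,a\}$. Lemma \ref{power} now gives $\J^{s_2+2}=0$.}
\end{rem}

We turn to the lower bound, which is our second main result.

\begin{thm}\label{lower}
Let $\F$ be any field, let $n\geq3$, and put $r=2\lfloor2^{n-1}/3\rfloor$. Then there is a finite-dimensional solvable Poisson algebra over $\F$, of derived length $n$, in which $\J^{r-1}\neq0$.
\end{thm}
\Proof Let $A=A_0\oplus A_1$ be the exterior algebra over $\Z[t]$ on odd generators $\xi_1,\xi_2,\xi_3$. Give it the standard Poisson superbracket attached to a diagonal form. This is the $\Z[t]$-bilinear bracket determined by
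$$
\{\xi_i,\xi_i\}=q_i,\qquad\{\xi_i,\xi_j\}=0\quad(i\neq j),\qquad(q_1,q_2,q_3)=(1,t,t).
$$
Put $\eta_1=\xi_2\xi_3$, $\eta_2=\xi_3\xi_1$, $\eta_3=\xi_1\xi_2$ and $\zeta=\xi_1\xi_2\xi_3$. Up to the order of the arguments, the only other nonzero brackets of the basis elements $1,\xi_i,\eta_i,\zeta$ are
$$
\{\eta_i,\xi_j\}=\pm q_j\xi_k,\qquad\{\eta_i,\eta_j\}=\pm q_k\eta_k,\qquad\{\xi_i,\zeta\}=\pm q_i\eta_i,
$$
where $i,j,k$ are distinct. In particular,
\begin{equation}\label{tsquare}
\{\{\eta_2,\eta_3\},\{\eta_2,\xi_1\},\xi_2\}=\pm\{\eta_1,\xi_3,\xi_2\}=\pm t^2.
\end{equation}

Let $W(a,b,c,d,e)$ be the $\Z[t]$-span of
$$
t^a,\quad t^b\xi_1,\quad t^c\xi_2,\quad t^c\xi_3,\quad t^d\eta_1,\quad t^e\eta_2,\quad t^e\eta_3.
$$
By the list of brackets, $\delta_1(A)=W(0,1,0,0,1)$, and the bracket of $W(a,b,c,d,e)$ with itself is
$$
W\big(\min(2b,2c+1),\ c+e+1,\ \min(b+e,c+d+1),\ 2e,\ d+e+1\big).
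$$
Hence $\delta_2(A)=W(1,2,1,2,2)$. Moreover, if $\delta_k(A)=W(a,m,m-1,m,m)$, then
\begin{align*}
\delta_{k+1}(A)&=W(2m-1,\,2m,\,2m,\,2m,\,2m+1),\\
\delta_{k+2}(A)&=W(4m,\,4m+2,\,4m+1,\,4m+2,\,4m+2).
\end{align*}
By induction, these formulas apply to every even $k\geq2$, with $m=m_k=\frac23(2^k-1)$. Now $r=m_{n-1}$ for odd $n$, and $r=2m_{n-2}$ for even $n$. In both cases
\begin{equation}\label{depth}
\delta_n(A)\subseteq t^{2r-1}A,\qquad t^{r-1}\in\delta_{n-1}(A).
\end{equation}

Let $E=E_0\oplus E_1$ be the exterior algebra over $\Z$ on generators $g_1,\ldots,g_{2^n}$. With the usual rule of signs, the Grassmann envelope
$$
B=(E_0\otimes A_0)\oplus(E_1\otimes A_1)
$$
is a Poisson algebra over $\Z[t]$. Its bracket is alternating, because it is skew-symmetric and $B$ has no additive torsion. So
$$
P=\F\otimes_\Z(B/t^{2r-1}B)
$$
is a finite-dimensional Poisson algebra over $\F$, also when $p=2$.

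By \eqref{depth}, $\delta_n(P)=0$. Again by \eqref{depth}, one of the iterated brackets of $2^{n-1}$ monomials spanning $\delta_{n-1}(A)$ has nonzero image in $\F\otimes_\Z(A/t^{2r-1}A)$. Tensoring its odd arguments with distinct generators $g_i$, and its even arguments with $1$, shows that $\delta_{n-1}(P)\neq0$. In the same way, \eqref{tsquare} shows that $g_ig_j\otimes t^2\in\J$ for all $i\neq j$. As $2r-2\leq2^n$, the ideal $\J^{r-1}$ contains the nonzero element $g_1g_2\cdots g_{2r-2}\otimes t^{2r-2}$. \qed

We close with two consequences. Let $\nu_\F(n)$ be the largest index of $\J$ among the solvable Poisson algebras of derived length $n$ over $\F$. Theorems \ref{upper} and \ref{lower} determine its order of growth.

\begin{cor}\label{growth}
For every field $\F$ and every $n\geq3$,
$$
\frac{2^n-4}{3}\leq\nu_\F(n)\leq s_n+1<\frac32\cdot2^n.
$$
\end{cor}

The exact value of $\nu_\F(n)$ remains open, and we do not know whether $\nu_\F(n)/2^n$ tends to $1/3$. For $p\neq3$, Remark \ref{lengththree} and Theorem \ref{lower} show that $\nu_\F(3)$ is $2$ or $3$.

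Finally, let $\mathfrak g$ be a Lie algebra over a field of characteristic $p>0$. Its truncated symmetric Poisson algebra $\s(\mathfrak g)$, studied in \cite{MP}, is the quotient of the symmetric algebra of $\mathfrak g$ by the ideal generated by all $x^p$ with $x\in\mathfrak g$. The bracket extends that of $\mathfrak g$.

\begin{cor}
If $\s(\mathfrak g)$ is solvable of derived length $n\geq2$, then
$$
(p-1)\dim\{\delta_2(\mathfrak g),\mathfrak g\}\leq s_n.
$$
\end{cor}
\Proof If $x_1,\ldots,x_d\in\{\delta_2(\mathfrak g),\mathfrak g\}$ are linearly independent, then $x_1^{p-1}\cdots x_d^{p-1}$ is a nonzero element of $\J^{(p-1)d}$. By Theorem \ref{upper}, $(p-1)d\leq s_n$. \qed

\end{document}
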